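\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pf}{\noindent\textbf{Proof.} }

\begin{document}

\begin{center}
\Large\textbf{Replication of Li-Yorke Chaos Near a Homoclinic Orbit\\ Through a Universal Scalar Coupling}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent
Li-Yorke chaos is known to be replicated near a transversal homoclinic orbit when the coupling is bi-Lipschitz, which requires the replicator to have at least the dimension of the generator. We remove this requirement. One explicit scalar coupling replicates every Li-Yorke pair of every generator with finitely many rest points, along every orbit of the horseshoe. A time-periodic version needs no condition on rest points. We determine exactly how smooth such a coupling can be in the H\"older scale. For generators of positive entropy, scrambled sets are obtained without hyperbolicity or smallness. Duffing oscillators illustrate the results.

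\vspace{0.2cm}
\noindent\textbf{Keywords:} Li-Yorke chaos; Homoclinic orbit; Scalar coupling; Observability; Almost periodic solutions

\section{Introduction}

Homoclinic orbits have been associated with irregular motion since the work of Poincar\'e, and Smale's horseshoe describes the dynamics near a transversal one. Li and Yorke \cite{LY} expressed irregularity through pairs of motions that approach each other and move apart infinitely often. Their description makes sense for any collection of functions. One may therefore ask whether a differential equation passes chaos from its inputs to its outputs.

Akhmet and Fen \cite{AF} called this phenomenon replication. Bounded solutions of a generator
\begin{equation}\label{gen}
x'=F(x,t),\qquad x\in\R^m,
\end{equation}
are fed through a coupling $h$ into a replicator
\begin{equation}\label{rep}
u'=f(u,t)+h(x(t)),\qquad u\in\R^n.
\end{equation}
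Akhmet, Fe\v ckan, Fen and Kashkynbayev \cite{AFFK} treated the case in which the unforced replicator has a transversal homoclinic orbit. They proved that a small coupling turns a Li-Yorke chaotic set of inputs into a Li-Yorke chaotic set of outputs near each almost periodic solution of the horseshoe; see also \cite{AFFK18}. Relay systems were studied in the same spirit in \cite{AFK}.

In \cite{AFFK,AF,AFK} the outputs are kept apart by an inequality of the form
\begin{equation}\label{low}
\|h(x_1)-h(x_2)\|\ge L_1\|x_1-x_2\|,\qquad L_1>0.
\end{equation}
The coupling must thus transmit the whole state of the generator, and $m\le n$. This excludes an oscillator that is driven by a multidimensional generator through a single force.

In the present paper we show that one scalar signal suffices, and that the function producing it can be chosen once for all generators. We construct an explicit $W:\R^m\to\R$, H\"older continuous with every exponent below one, such that $W(x(t))$ determines \emph{every} nonconstant bounded Lipschitz curve $x(t)$. We call couplings with this property universal. They include all injective couplings and form a residual set among the continuous ones. Theorem \ref{main} extends the main theorem of \cite{AFFK} to them, for arbitrary $m$ and $n$. It also replicates Li-Yorke pairs along all solutions of the horseshoe, almost periodic or not.

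Smoother inputs allow smoother couplings, and the threshold is exact. For inputs of class $C^{r-1,1}$ there is a universal scalar coupling in $C^{r-1,\theta}$ for all $\theta<1$, and for analytic inputs there is one in $C^\infty$. If $n<m$, every coupling that is as smooth as the inputs sends some chaotic set of inputs to a single output (Theorem \ref{sharp}). We also give a necessary and sufficient condition for replication by any small continuous coupling (Theorem \ref{crit}). For inputs of positive entropy we dispense with the homoclinic orbit and with smallness (Theorem \ref{entropy}).

Reconstruction from one signal is the subject of the theorems of Bebutov--Kakutani \cite{Kak} and Takens \cite{Tak}, and of their refinements \cite{Gut,GJT}. There the observation function depends on the dynamical system. Here it is chosen first, and the curves need not obey any equation. Our series is of Weierstrass type. The closest result of this kind that we know is due to Girardi and Howard \cite{GH}, who found functions of several variables that are nowhere differentiable along every unit speed $C^{1,\theta}$ curve. We have to exclude cancellation between \emph{two} curves, which may also stop and turn, and we do this with position-dependent amplitudes. The use of exponential dichotomies follows \cite{AFFK,Pal}; for almost periodic forcing of homoclinic orbits see also \cite{MS}.

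The next section fixes the assumptions and definitions.

\section{Preliminaries}

We use Euclidean norms and write $\|g\|_0=\sup_{t\in\R}\|g(t)\|$. Let $B\subset\R^m$ be a closed ball and let $h:B\to\R^n$ be continuous. A \emph{drive} is a set $\mathscr A_x$ of functions $\R\to B$ with a common modulus of continuity. For example, any set of solutions of \eqref{gen} lying in $B$ is a drive if $F$ is bounded on $B\times\R$.

We impose the following conditions on the unforced system $z'=f(z,t)$.
\begin{itemize}
\item[\bf(C1)] The functions $f$ and $D_uf$ are continuous on $\R^n\times\R$ and $1$-periodic in $t$.
\item[\bf(C2)] There is a solution $q(t)$, homoclinic to a hyperbolic $1$-periodic solution, whose variational equation has no nontrivial solution bounded on $\R$.
\end{itemize}
We need only the following consequence of \cite[Theorem 4.8]{Pal}, which is also the starting point of \cite{AFFK}. Near the homoclinic orbit there is a uniformly bounded family of solutions $\nu_\beta$, indexed by the set $S$ of doubly infinite sequences over a finite alphabet with at least two symbols. Periodic sequences give periodic solutions. The equations $y'=D_uf(\nu_\beta(t),t)y$ have exponential dichotomies on $\R$, whose Green functions satisfy
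\[
\|G_\beta(t,s)\|\le Ke^{-\alpha|t-s|}
\]
with $K,\alpha>0$ independent of $\beta$.

By (C1), we can fix $\rho>0$ such that
\begin{equation}\label{rho}
\|D_uf(\nu_\beta(t)+y,t)-D_uf(\nu_\beta(t),t)\|\le\frac{\alpha}{4K}
\qquad(\|y\|\le\rho,\ t\in\R,\ \beta\in S).
\end{equation}
Put $\mu=\alpha\rho/(4K)$. Our counterpart of the smallness condition in \cite{AFFK} is
\begin{itemize}
\item[\bf(C3)] $\max_{x\in B}\|h(x)\|\le\mu$.
\end{itemize}

\begin{lemma}\label{exist}
Suppose that (C1) and (C2) hold. For $\beta\in S$ and continuous $g$ with $\|g\|_0\le\mu$, the equation $u'=f(u,t)+g(t)$ has a unique solution $U_\beta g$ with $\|U_\beta g-\nu_\beta\|_0\le\rho$. For two such functions $g,\bar g$ and all $\tau\in\R$,
\begin{equation}\label{memory}
\|U_\beta g(\tau)-U_\beta\bar g(\tau)\|\le\frac{12K}{\alpha}\sup_{s\in\R}e^{-\alpha|s-\tau|/3}\|g(s)-\bar g(s)\|.
\end{equation}
\end{lemma}

\pf Let $R_\beta(y,s)=f(\nu_\beta(s)+y,s)-f(\nu_\beta(s),s)-D_uf(\nu_\beta(s),s)y$. A bounded function $\nu_\beta+y$ is a solution exactly when $y$ is a fixed point of
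\[
\Pi y(t)=\int_{-\infty}^{\infty}G_\beta(t,s)\big(R_\beta(y(s),s)+g(s)\big)\,ds.
\]
By \eqref{rho}, $R_\beta(\cdot,s)$ has Lipschitz constant $\alpha/(4K)$ for $\|y\|\le\rho$, and it vanishes at $0$. The integral operator with kernel $G_\beta$ has norm at most $2K/\alpha$. Hence $\Pi$ maps the ball $\|y\|_0\le\rho$ of continuous functions into itself and contracts it with factor $1/2$.

In the norm $|w|_\tau=\sup_se^{-\alpha|s-\tau|/3}\|w(s)\|$, the same integral operator has norm at most $K\int_\R e^{-2\alpha|s|/3}ds=3K/\alpha$. The fixed points for $g$ and $\bar g$ therefore satisfy
\[
|y-\bar y|_\tau\le\frac34|y-\bar y|_\tau+\frac{3K}{\alpha}|g-\bar g|_\tau,
\]
which gives \eqref{memory}. $\square$

\medskip
The map $U_\beta$ is injective, since $g=u'-f(u,t)$. Under (C1)--(C3) we set
\[
\phi_x^\beta=U_\beta(h\circ x),\qquad \mathscr A_u^\beta=\{\phi_x^\beta:x\in\mathscr A_x\}.
\]
The paper \cite{AFFK} works with the deviations $\phi^\beta_x-\nu_\beta$. This makes no difference for the statements below.

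\subsection{Almost Periodic Functions}

Almost periodicity is meant in the sense of Bohr \cite{LZ}.

\begin{lemma}\label{ap}
Suppose that (C1)--(C3) hold and $\nu_\beta$ is almost periodic. For $x\in\mathscr A_x$, the solution $\phi_x^\beta$ is almost periodic if and only if $h\circ x$ is.
\end{lemma}

\pf Sufficiency is proved as in \cite{AFFK}. The bounded solution of an inhomogeneous linear system with almost periodic data and an exponential dichotomy is almost periodic \cite[Lecture 8]{Cop}. So $\Pi$ preserves the closed set of almost periodic functions in its domain, and its fixed point lies in that set.

Conversely, let $u=\phi_x^\beta$ be almost periodic. By \eqref{rep}, $u'$ is uniformly continuous, hence almost periodic. Then so is $h\circ x=u'-f(u,\cdot)$. $\square$

\subsection{Li-Yorke Chaos}

We use the modified definition from \cite{AFKi}. As in \cite{LY}, we read it in forward time; the two-sided reading is discussed in Remark \ref{twosided}. Let $\mathscr B$ be a uniformly bounded set of functions on $\R$ with a common modulus of continuity.
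\begin{itemize}
\item[(LY1)] A pair $(\psi,\bar\psi)$ is \emph{proximal} if, for every $\epsilon>0$, the inequality $\|\psi(t)-\bar\psi(t)\|<\epsilon$ holds on arbitrarily long subintervals of $[0,\infty)$.
\item[(LY2)] It is \emph{frequently $(\epsilon_0,\Delta)$-separated} if $\|\psi(t)-\bar\psi(t)\|>\epsilon_0$ on infinitely many disjoint subintervals of $[0,\infty)$ of length at least $\Delta$.
\end{itemize}
A \emph{Li-Yorke pair} has both properties for some $\epsilon_0,\Delta>0$. A set is \emph{scrambled} if it has no almost periodic member and any two of its members form a Li-Yorke pair. The set $\mathscr B$ is \emph{Li-Yorke chaotic} if it contains infinitely many almost periodic functions and an uncountable scrambled set, each member of which is frequently separated from each almost periodic member of $\mathscr B$.

Write
\[
d(\psi,\bar\psi)=\limsup_{t\to\infty}\|\psi(t)-\bar\psi(t)\|.
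\]
Frequent $(\epsilon_0,\Delta)$-separation implies $d\ge\epsilon_0$. Conversely, $d\ge2\epsilon_0$ implies frequent $(\epsilon_0,\Delta)$-separation, with $\Delta$ depending only on $\epsilon_0$ and the modulus of continuity.

\begin{lemma}\label{reduce}
The set $\mathscr B$ is Li-Yorke chaotic if and only if it contains infinitely many almost periodic functions and an uncountable set $\mathscr C$ any two members of which form a Li-Yorke pair.
\end{lemma}

\pf Only sufficiency needs proof. Suppose that $\psi,\bar\psi\in\mathscr C$ and $d(\psi,\varphi)=d(\bar\psi,\bar\varphi)=0$ with $\varphi,\bar\varphi$ almost periodic. By proximality, the almost periodic function $\varphi-\bar\varphi$ is arbitrarily small on arbitrarily long intervals, so it vanishes. Thus $d(\psi,\bar\psi)=0$, and $\psi=\bar\psi$. After at most one member is deleted from $\mathscr C$, every remaining member has positive $d$-distance from every almost periodic function. $\square$

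\subsection{Universal Couplings}

Let $L\ge1$, let $r\ge1$ be an integer, and let $\omega$ be a continuous, increasing, concave function on $[0,\infty)$ with $\omega(0)=0$. We consider three sets of functions $\xi:\R\to B$:
\begin{itemize}
\item $\mathcal D_\omega(L)$, defined by $\|\xi(t)-\xi(s)\|\le L\omega(|t-s|)$;
\item $\mathcal D_r(L)$, for which $\xi,\xi',\dots,\xi^{(r-1)}$ exist and are $L$-Lipschitz;
\item $\mathcal D_\an(L)$, for which $\xi$ extends holomorphically to $|\operatorname{Im}t|<1/L$ with $\|\xi\|\le L$.
\end{itemize}
Let $\star$ stand for $\omega$, $r$ or $\an$. Each $\mathcal D_\star(L)$ is translation invariant. By the theorems of Arzel\`a--Ascoli and Montel, it is compact under locally uniform convergence.

A drive is \emph{of class $\star$} if it lies in some $\mathcal D_\star(L)$. Every drive is of class $\omega$ for some $\omega$, and the drives in \cite{AFFK} are of class $1$. Solutions of \eqref{gen} in $B$ form a drive of class $r$ if $F$ has bounded continuous derivatives up to order $r-1$. They form a drive of class $\an$ if $F$ is autonomous and analytic.

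We call $h$ \emph{universal for the class $\star$} if, for all $L$ and all $\xi,\bar\xi\in\mathcal D_\star(L)$,
\[
h\circ\xi=h\circ\bar\xi\quad\Longrightarrow\quad \xi=\bar\xi\ \text{ or both }\xi\text{ and }\bar\xi\text{ are constant}.
\]
Constants have to be excepted unless $h$ is injective. To keep track of them, let $\mathscr X$ be the closure, under locally uniform convergence, of the set of all translates of members of $\mathscr A_x$. The values of the constant functions in $\mathscr X$ are the \emph{rest points} of the drive. They form a compact set $E$. For an autonomous generator, every rest point is an equilibrium.

The following conditions replace \eqref{low}.
\begin{itemize}
\item[\bf(C4)] The drive is of class $\star$, and $h$ is universal for this class.
\item[\bf(C5)] Either $h$ is injective on $E$, or $E$ is totally disconnected and $\mathscr A_x$ contains only finitely many constant functions.
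\end{itemize}
Both hold if $h$ is injective. Condition (C5) holds for every $h$ if $E$ is finite.

We now define the scalar couplings. Let $(i_k,j_k,\sigma_k)$, $k\ge1$, run periodically through all elements of $\{1,\dots,m\}^2\times\{-1,1\}$, and put
\begin{equation}\label{W}
W_\star(x)=\sum_{k=1}^\infty w_k(x),\qquad w_k(x)=a_k\,e^{\sigma_kx_{i_k}}\cos(\lambda_kx_{j_k}).
\end{equation}
The coefficients are as follows.
\begin{itemize}
\item For $\star=r$, take $\lambda_k=2^{k^2}$ and $a_k=k!\,\lambda_k^{-r}$.
\item For $\star=\an$, take $\lambda_k=2^{k^2}$ and $a_k=e^{-\sqrt{\lambda_k}}$.
\item For $\star=\omega$, take $a_k=1/k!$ and $\lambda_1=1$. For $k\ge2$, let $\lambda_k$ be the least integer such that $\lambda_k\ge2\lambda_{k-1}$ and $\lambda_{k-1}\,\omega(1/\lambda_k)\le1/(k+1)!$.
\end{itemize}
In each case $a_{k+1}/a_k\to0$. Hence the series converges uniformly on $B$, and
\begin{equation}\label{tail}
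\sum_{l>k}\max_B|w_l|=o(a_k).
\end{equation}
The norm of $w_k$ in $C^{p,\theta}(B)$ is $O(a_k\lambda_k^{p+\theta})$. Therefore $W_r\in C^{r-1,\theta}(B)$ for every $\theta<1$, and $W_\an\in C^\infty$.

\section{Extension of Chaos}

We begin by comparing the solutions of the replicator with the signals that force them.

\begin{lemma}\label{prox}
Suppose that (C1) holds, and let $x,\bar x\in\mathscr A_x$.
\begin{itemize}
\item[(a)] Let $u,\bar u$ be any solutions of \eqref{rep} with inputs $x,\bar x$ and $\|u\|_0,\|\bar u\|_0\le M$. If $(u,\bar u)$ is proximal, then so is $(h\circ x,h\circ\bar x)$. If $d(h\circ x,h\circ\bar x)\ge\eta>0$, then $d(u,\bar u)\ge\eta'>0$, where $\eta'$ depends only on $\eta,M,f,h$ and $\mathscr A_x$.
\item[(b)] If (C2) and (C3) also hold, then for every $\beta\in S$ the pair $(\phi_x^\beta,\phi_{\bar x}^\beta)$ is Li-Yorke if and only if $(h\circ x,h\circ\bar x)$ is.
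\end{itemize}
\end{lemma}

\pf Put $D=h\circ x-h\circ\bar x$. All such differences have a common modulus of continuity $\Omega$. Let $L_f$ be a Lipschitz constant of $f$ in $u$ for $\|u\|\le M$. Integrating the difference of the two equations over $[t,t+\delta]$, we obtain
\[
\|D(t)\|\le\Omega(\delta)+\frac1\delta\Big\|\int_t^{t+\delta}D(s)\,ds\Big\|
\le\Omega(\delta)+\Big(\frac2\delta+L_f\Big)\max_{[t,t+\delta]}\|u-\bar u\|.
\]
Since $\delta$ can be taken arbitrarily small, the first assertion of (a) follows. For the second, fix $\delta$ with $\Omega(\delta)\le\eta/2$.

Under (C2) and (C3), if $\|D\|\le\epsilon$ on $[\tau-T,\tau+T]$, then \eqref{memory} gives
\[
\|\phi_x^\beta(\tau)-\phi_{\bar x}^\beta(\tau)\|\le\frac{12K}{\alpha}\max\{\epsilon,\,2\mu e^{-\alpha T/3}\}.
\]
So proximality and the relation $d=0$ pass from the signals to the solutions. By (a), both also pass back. $\square$

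\medskip
The signals of a proximal pair are proximal, because $h$ is uniformly continuous. The difficulty lies in separation, and the next lemma is the key step.

\begin{lemma}\label{univ}
Let $0\ne v\in\R^n$. Let $h_0:B\to\R^n$ be Lipschitz if $\star=\omega$, of class $C^{r-1,1}$ if $\star=r$, and analytic near $B$ if $\star=\an$. Then $h_0+W_\star v$ is universal for the class $\star$. Moreover, the universal couplings form a dense $G_\delta$ subset of $C(B,\R^n)$.
\end{lemma}

\pf Put $w_0=\langle h_0,v\rangle/\|v\|^2$. If the first assertion fails, there are $\xi,\bar\xi\in\mathcal D_\star(L)$, different and not both constant, such that
\begin{equation}\label{same}
\sum_{l=0}^\infty\big(w_l(\xi(t))-w_l(\bar\xi(t))\big)=0\qquad(t\in\R).
\end{equation}

\emph{Step 1: choice of an interval.} The open set $O=\{t:\xi(t)\ne\bar\xi(t)\}$ is not empty. Suppose that $(\xi,\bar\xi)$ were locally constant on $O$. It would then be constant on the closure of a component of $O$. That component would be closed, hence equal to $\R$, and both functions would be constant.

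So there are $t_*\in O$ and a coordinate of $(\xi,\bar\xi)$ that is constant in no neighbourhood of $t_*$. By symmetry, we may assume that this coordinate is $\xi_j$. Choose $i$ and $\sigma=\pm1$ with $\sigma\xi_i(t_*)>\sigma\bar\xi_i(t_*)$. There are $\eta>0$ and a compact interval $J$ around $t_*$ such that
\begin{equation}\label{gap}
e^{\sigma\xi_i(t)}-e^{\sigma\bar\xi_i(t)}\ge\eta\qquad(t\in J).
\end{equation}
Fix $s_1<s_2$ in $J$ with $\ell=|\xi_j(s_2)-\xi_j(s_1)|>0$. From now on, $k$ tends to infinity through the indices with $(i_k,j_k,\sigma_k)=(i,j,\sigma)$. Set
\[
N=\Big\lfloor\frac{\ell\lambda_k}{2\pi}\Big\rfloor,\qquad
Q_k=\sum_{l=0}^{k-1}(w_l\circ\xi-w_l\circ\bar\xi).
\]
Denote by $\mathcal E_N(Q)$ the distance in $C(J)$ from $Q$ to the polynomials of degree at most $N$.

\emph{Step 2: a lower bound.} For large $k$, the function $\lambda_k\xi_j/\pi$ passes through at least $N+2$ consecutive integers on its way from its value at $s_1$ to its value at $s_2$. The first passage times give points $t_0<\dots<t_{N+1}$ of $J$ at which $\cos(\lambda_k\xi_j)$ is alternately $1$ and $-1$.

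By \eqref{gap}, at each of these points $w_k\circ\xi-w_k\circ\bar\xi$ has the sign of that cosine and modulus at least $\eta a_k$. This is true whatever the value of $\cos(\lambda_k\bar\xi_j)$. By \eqref{tail} and \eqref{same}, for large $k$ the function $Q_k$ also alternates in sign at these points, with modulus at least $\eta a_k/2$. A polynomial of degree at most $N$ cannot change sign $N+1$ times. We thus obtain the de la Vall\'ee Poussin bound
\begin{equation}\label{lower}
\mathcal E_N(Q_k)\ge\eta a_k/2.
\end{equation}

\emph{Step 3: an upper bound.} We use the classical approximation theorems \cite[Chapter 7]{DL}. Jackson's theorems give
\[
\mathcal E_N(Q)\le C\,\omega_Q(1/N),\qquad
\mathcal E_N(Q)\le C\operatorname{Lip}(Q^{(r-1)})N^{-r}\quad(N\ge r),
\]
where $\omega_Q$ is the modulus of continuity of $Q$. Bernstein's theorem gives $\mathcal E_N(Q)\le CMe^{-cN}$ if $Q$ is holomorphic and bounded by $M$ in a fixed complex neighbourhood of $J$. The constants $C,c>0$ do not depend on $Q$ or $N$. Below, they may change from line to line but do not depend on $k$.

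If $\star=\omega$, then $\sum_{l<k}w_l$ has Lipschitz constant at most $C\lambda_{k-1}$ on $B$. Since $\omega$ is concave and $N$ is comparable to $\lambda_k$,
\[
\mathcal E_N(Q_k)\le C\lambda_{k-1}\,\omega(1/\lambda_k)\le Ca_k/(k+1).
\]
If $\star=r$, the chain rule gives $\operatorname{Lip}(Q_k^{(r-1)})\le C\big(1+\sum_{1\le l<k}a_l\lambda_l^r\big)\le C(k-1)!$. Hence
\[
\mathcal E_N(Q_k)\le C(k-1)!\,\lambda_k^{-r}=Ca_k/k.
\]
If $\star=\an$, all $Q_k$ are holomorphic in one neighbourhood of $J$, where $|Q_k|\le Ce^{C\lambda_{k-1}}$. Since $\lambda_{k-1}/\lambda_k\to0$,
\[
\mathcal E_N(Q_k)\le Ce^{C\lambda_{k-1}-c\lambda_k}=o(a_k).
\]
Each case contradicts \eqref{lower}. So $h_0+W_\star v$ is universal.

\emph{Step 4: genericity.} Taking $h_0$ polynomial and $v$ small shows that the universal couplings are dense. For an integer $L$, the pairs in $\mathcal D_\star(L)^2$ that are different and not both constant form an open subset of a compact metrizable space. This subset is a countable union of compact sets $P$. By compactness, the set of $h$ such that $h\circ\xi=h\circ\bar\xi$ for some $(\xi,\bar\xi)\in P$ is closed. The universal couplings form the complement of the union of these countably many closed sets. $\square$

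\medskip
We next turn universality into frequent separation.

\begin{lemma}\label{sep}
Suppose that (C4) and (C5) hold. For every $\epsilon_0>0$ there is $\eta>0$ such that each proximal pair $x,\bar x\in\mathscr A_x$ with $d(x,\bar x)\ge\epsilon_0$ satisfies $d(h\circ x,h\circ\bar x)\ge\eta$.
\end{lemma}

\pf Let $Z_0$ be the diagonal of $B\times B$, and put
\[
Z=Z_0\cup\{(a,b)\in E\times E:h(a)=h(b)\},\qquad
Z_1=\{(a,b)\in B\times B:\|a-b\|\ge\epsilon_0/2\}.
\]
We claim that there is a continuous $\chi:B\times B\to[0,1]$ that equals $0$ on $Z_0$, equals $1$ on $Z_1$, and takes only these two values on $Z$. This is clear if $h$ is injective on $E$, since then $Z=Z_0$. Otherwise $E$ is totally disconnected. It then splits into finitely many disjoint compact sets $E_i$ of diameter less than $\epsilon_0/2$, and we apply Urysohn's lemma to the disjoint closed sets
\[
Z_0\cup\bigcup_i(E_i\times E_i)\qquad\text{and}\qquad Z_1\cup\bigcup_{i\ne j}(E_i\times E_j).
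\]

The set $P=\{(\xi,\bar\xi)\in\mathscr X^2:\chi(\xi(0),\bar\xi(0))=1/2\}$ is compact. A pair in $P$ has $(\xi(0),\bar\xi(0))\notin Z$, so (C4) gives $h\circ\xi\ne h\circ\bar\xi$. By compactness, there are $T,\eta>0$ such that
\[
\max_{|t|\le T}\|h(\xi(t))-h(\bar\xi(t))\|>\eta\qquad\text{for all }(\xi,\bar\xi)\in P.
\]
For a pair $x,\bar x$ as in the statement, $\chi(x(t),\bar x(t))$ has lower limit $0$ and upper limit $1$ as $t\to\infty$. It therefore equals $1/2$ at arbitrarily large times $\tau$. For each of them, $(x(\cdot+\tau),\bar x(\cdot+\tau))\in P$, and the assertion follows. $\square$

\medskip
We can now prove the main result.

\begin{theorem}\label{main}
Suppose that (C1)--(C5) hold.
\begin{itemize}
\item[(i)] For every $\beta\in S$, the map $x\mapsto\phi_x^\beta$ takes each Li-Yorke pair of $\mathscr A_x$ to a Li-Yorke pair. Frequently $(\epsilon_0,\Delta)$-separated Li-Yorke pairs go to frequently $(\epsilon_1,\overline\Delta)$-separated ones, where $\epsilon_1,\overline\Delta>0$ depend neither on the pair nor on $\beta$.
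\item[(ii)] If $\mathscr A_x$ is Li-Yorke chaotic and $\nu_\beta$ is almost periodic, then $\mathscr A_u^\beta$ is Li-Yorke chaotic.
\end{itemize}
In particular, assume only (C1) and (C2), and let $m,n$ be arbitrary. There is $v_0>0$, depending only on the unforced system, $B$ and $\star$, with the following property. For $0<\|v\|\le v_0$, assertions (i) and (ii) hold for
\begin{equation}\label{scalar}
u'=f(u,t)+W_\star(x(t))\,v
\end{equation}
and every drive of class $\star$ with finitely many rest points. They hold for
\begin{equation}\label{clock}
u'=f(u,t)+W_\star(x(t),\sin2\pi t)\,v,
\end{equation}
where \eqref{W} is taken in $m+1$ variables, and every drive of class $\star$.
\end{theorem}

\pf Take a frequently $(\epsilon_0,\Delta)$-separated Li-Yorke pair in $\mathscr A_x$. Its signals are proximal, and by Lemma \ref{sep} their $d$-distance is at least $\eta=\eta(\epsilon_0)>0$. By Lemma \ref{prox}(b), the solutions form a Li-Yorke pair. The solutions $\phi_x^\beta$ and their derivatives are bounded uniformly in $x$ and $\beta$. So Lemma \ref{prox}(a) gives the uniform constants in (i).

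By (C4), two different members of $\mathscr A_x$ have the same signal only if both are constant, and then their values lie in $E$. Under either alternative in (C5), infinitely many almost periodic inputs therefore give infinitely many different almost periodic signals. By Lemma \ref{ap} and the injectivity of $U_\beta$, the set $\mathscr A_u^\beta$ contains infinitely many almost periodic functions. Now (i) and Lemma \ref{reduce} give (ii).

For \eqref{scalar}, condition (C3) holds when $v$ is small, (C4) follows from Lemma \ref{univ}, and (C5) holds because $E$ is finite. For \eqref{clock}, replace each $x\in\mathscr A_x$ by $(x(t),\sin2\pi t)$. This gives a drive of class $\star$ in a ball of $\R^{m+1}$, and it has no rest points. The replacement preserves Li-Yorke pairs and almost periodicity. $\square$

\medskip
The smoothness of $W_r$ and $W_\an$ cannot be raised to that of the inputs, even if $m-1$ scalar signals are allowed.

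\begin{theorem}\label{sharp}
Let $n<m$. Suppose that $\star=r$ and $h\in C^{r-1,1}(B,\R^n)$, or that $\star=\an$ and $h$ is analytic. Then there is a Li-Yorke chaotic drive of class $\star$, with exactly one rest point, whose signals $h\circ x$ all equal the same constant. Under (C1)--(C3), each $\mathscr A_u^\beta$ then consists of one function.
\end{theorem}

\pf Theorem \ref{arc} provides an injective curve $\gamma:[0,2]\to B$, as smooth as $h$, on which $h$ is constant. For $c\in\{0,1\}^{\mathbb Z}$ put
\[
\vartheta_c(t)=\sum_{k\in\mathbb Z}c_ke^{-4(t-k)^2},\qquad x_c=\gamma\circ\vartheta_c.
\]
The functions $\vartheta_c$ are entire, are uniformly bounded for $|\operatorname{Im}t|\le1$, and map $\R$ into $[0,2]$. So the $x_c$ form a drive of class $\star$. Their translates form a continuous image of $\{0,1\}^{\mathbb Z}\times[0,1]$, and hence make up all of $\mathscr X$.

For every integer $k$ we have $|\vartheta_c(k)-c_k|<1/20$ and $\vartheta_c(k+1/2)<3/4$. Thus different sequences give different functions, and $x_c$ is constant only for $c=0$. Periodic sequences give infinitely many periodic functions. Since the full shift is Li-Yorke chaotic, there are uncountably many sequences any two of which agree on arbitrarily long blocks of positive indices and differ at infinitely many positive indices. The corresponding functions form Li-Yorke pairs, and Lemma \ref{reduce} applies. $\square$

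\medskip
The drive in Theorem \ref{sharp} is a family of functions adapted to $h$. If instead the drive is fixed first, and only an uncountable part of its scrambled set has to survive, then linear scalar couplings suffice.

\begin{theorem}\label{crit}
Suppose that (C1)--(C3) hold and $\nu_\beta$ is almost periodic. Then $\mathscr A_u^\beta$ is Li-Yorke chaotic if and only if $\{h\circ x:x\in\mathscr A_x\}$ is.

If $\mathscr A_x$ is Li-Yorke chaotic, the latter condition holds for all $h$ outside two proper linear subspaces of $C(B,\R^n)$. For each $v\ne0$, it holds for $h(x)=\langle c,x\rangle v$ whenever $c$ lies outside two proper linear subspaces of $\R^m$.
\end{theorem}

\pf The equivalence follows from Lemmas \ref{ap}, \ref{reduce} and \ref{prox}(b), and from the injectivity of $U_\beta$.

Let $\mathscr C\subset\mathscr A_x$ be an uncountable scrambled set, and let $\mathscr P$ be the set of almost periodic members of $\mathscr A_x$. Let $V_1$ consist of those $h$ for which $\{h\circ x:x\in\mathscr C\}$ meets only countably many classes of the equivalence relation $d=0$. Let $V_2$ consist of those $h$ for which $\{h\circ x:x\in\mathscr P\}$ is finite. Both are linear subspaces; for $V_1$, note that the class of a sum is determined by the classes of its terms.

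If $V_1$ contained all $m$ maps $x\mapsto x_iv$, then $\mathscr C$ would be countable. If $V_2$ contained them all, then $\mathscr P$ would be finite. So both subspaces are proper, also within the family $\langle c,x\rangle v$. For $h\notin V_1\cup V_2$, choose one signal of $\mathscr C$ from each class. These uncountably many signals are pairwise proximal and have positive $d$-distances. Lemma \ref{reduce} completes the proof. $\square$

\medskip
Lemmas \ref{prox}(a) and \ref{sep} do not use (C2) or (C3). When the drive has positive entropy, proximality can also be obtained without these conditions. In this case we make no claim about almost periodic solutions.

\begin{theorem}\label{entropy}
Suppose that (C1), (C4) and (C5) hold. Let $\mathscr A_x$ be closed under locally uniform convergence, and let the shift $\Theta x=x(\cdot+1)$ map $\mathscr A_x$ onto itself with positive topological entropy. Assume that, for some $M$ and every $x\in\mathscr A_x$, equation \eqref{rep} has a solution with $\|u\|_0\le M$. Then there is an uncountable family of inputs with corresponding bounded solutions such that any two of the inputs, and any two of the solutions, form a Li-Yorke pair.
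\end{theorem}

\pf We use the following results of Kerr and Li \cite[Proposition 3.9 and Theorem 3.18]{KL}, which refine the theorem of \cite{BGKM} that positive entropy implies Li-Yorke chaos. A homeomorphism of a compact metric space with positive entropy has a nondiagonal IE-pair (an entropy pair), and IE-pairs lift through factor maps. Any neighbourhoods of the two points of a nondiagonal IE-pair contain Cantor sets $Y_1,Y_2$ with this property: for distinct $z,\bar z\in Y=Y_1\cup Y_2$, the forward orbit of $(z,\bar z)$ accumulates at every point of $Y\times Y$.

The pairs $(x,u)$ in which $x\in\mathscr A_x$ and $u$ solves \eqref{rep} with $\|u\|_0\le M$ form a compact metrizable space. The shift is a homeomorphism of this space, and $(x,u)\mapsto x$ is a factor map onto $\mathscr A_x$. Lift a nondiagonal IE-pair of $\mathscr A_x$, and choose $Y_1,Y_2$ with disjoint projections.

Let $(x,u)$ and $(\bar x,\bar u)$ be distinct points of $Y$. Their joint orbit accumulates on the diagonal, so $(x,\bar x)$ and $(u,\bar u)$ are proximal. It also accumulates in $Y_1\times Y_2$, so $d(x,\bar x)>0$. Lemmas \ref{sep} and \ref{prox}(a) now give $d(u,\bar u)>0$. $\square$

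\begin{remark}\label{twosided}
In \cite{AFFK} the intervals in (LY1) and (LY2) may lie anywhere in $\R$. If $h$ is injective on $E$, Theorem \ref{main} also holds with that convention. One defines $d$ with $|t|\to\infty$ and, in Lemma \ref{sep}, defines $P$ by $\|\xi(0)-\bar\xi(0)\|\ge\epsilon_0/2$. Proximality is then not needed in that lemma. This covers \eqref{clock} and every injective coupling, in particular the bi-Lipschitz couplings of \cite{AFFK}.
\end{remark}

\begin{remark}
If $n<m$ and $h$ does not depend on $t$, some condition on rest points is necessary in Theorem \ref{main}(i). By the theorem on dimension-lowering maps \cite[Chapter VI]{HW}, some fibre of $h$ contains a continuum $\Gamma$ with two points $a\ne b$. Let $x\equiv a$. Let $\bar x$ travel repeatedly from $a$ to $b$ and back with unit speed, along polygonal lines in shrinking neighbourhoods of $\Gamma$, with pauses at $a$ whose lengths tend to infinity. This is a Li-Yorke pair of class $1$ with $d(h\circ x,h\circ\bar x)=0$.
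\end{remark}

\begin{remark}
The conclusion of Lemma \ref{sep} persists, with $\eta/2$ in place of $\eta$, if $h$ is changed by at most $\eta/4$. So for a given drive and a given $\epsilon_0$, a finite partial sum of \eqref{W} can be used in \eqref{scalar} or \eqref{clock} to replicate all Li-Yorke pairs with $d\ge\epsilon_0$.
\end{remark}

\section{An Example}

As the generator we take the Lorenz system
\begin{equation}\label{lorenz}
x_1'=10(x_2-x_1),\qquad x_2'=28x_1-x_2-x_1x_3,\qquad x_3'=x_1x_2-\tfrac83x_3.
\end{equation}
Let $\mathscr A_x$ consist of its solutions that are bounded on $\R$, and let $B$ contain its global attractor. This drive is of class $\an$, and its rest points are the three equilibria. By \cite{GZ}, an iterate of a Poincar\'e map of \eqref{lorenz} has symbolic dynamics on two symbols, with infinitely many periodic orbits. The flow therefore has positive entropy. By \cite{BGKM} and Lemma \ref{reduce}, $\mathscr A_x$ is Li-Yorke chaotic.

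Consider first the Duffing oscillator
\begin{equation}\label{duff1}
z''-z+z^3=\delta(b\cos2\pi t-z')+\kappa W_\an(x(t)).
\end{equation}
For large $b$ and then small $\delta>0$, Melnikov's method shows that the equation with $\kappa=0$ satisfies (C2) \cite[Section 4.5]{GuH}. In the variables $(z,z')$, equation \eqref{duff1} has the form \eqref{scalar} with $v=(0,\kappa)$. Here $m=3$ and $n=2$, so no continuous coupling on $B$ satisfies \eqref{low}.

By Theorem \ref{main}, for all small $\kappa\ne0$ every Li-Yorke pair of $\mathscr A_x$ is replicated along every $\nu_\beta$, and there is a Li-Yorke chaotic set near each periodic $\nu_\beta$. The force is infinitely differentiable. The same force, with the same $\kappa$, works for the solutions in $B$ of any other analytic vector field with finitely many equilibria there.

Next, take the oscillator used in \cite{AFFK}, now with a scalar force of arbitrary strength:
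\begin{equation}\label{duff2}
z''+cz'-\tfrac12z(1-z^2)=g(t),\qquad c=0.15,\quad g(t)=0.2\sin(0.9t)+\kappa W_\an(x(t)).
\end{equation}
The function
\[
V=\tfrac12z'^2+\tfrac18z^4-\tfrac14z^2+\tfrac c2zz'+\tfrac{c^2}4z^2
\]
tends to infinity with $|z|+|z'|$. Along solutions,
\[
V'=-\tfrac c2z'^2-\tfrac c4(z^4-z^2)+g(t)\big(z'+\tfrac c2z\big).
\]
Since $g$ is bounded uniformly over $\mathscr A_x$, one large sublevel set of $V$ is positively invariant for all inputs. A limit of solutions started in this set at times tending to $-\infty$ stays in it for all $t$. After time is rescaled so that the forcing period is $1$, Theorem \ref{entropy} applies. Thus, for \emph{every} $\kappa\ne0$, equation \eqref{duff2} replicates an uncountable scrambled set of solutions of \eqref{lorenz}.

\section{Appendix}

Here we prove the fact about level sets used in Theorem \ref{sharp}. The smooth case is standard. The Lipschitz case may be known to specialists, and we include its proof for completeness.

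\begin{theorem}\label{arc}
Let $n<m$, and let $h:B\to\R^n$ be of class $C^{r-1,1}$, $r\ge1$, or analytic. Then there is an injective curve $\gamma:[0,2]\to B$ of the same class such that $h\circ\gamma$ is constant.
\end{theorem}

\pf By Rademacher's theorem, $Dh$ exists almost everywhere. Let $k\le n$ be the largest rank that it attains on a set of positive measure. If $k=0$, then $h$ is constant. Otherwise, renumber the coordinates so that $g=(h_1,\dots,h_k)$ has a nonzero minor with respect to $x_1,\dots,x_k$ on a set of positive measure. Note that
\begin{equation}\label{ker}
\ker Dg=\ker Dh\quad\text{wherever }\operatorname{rank}Dg=k\text{ and }\operatorname{rank}Dh\le k.
\end{equation}

Suppose first that $r\ge2$ or that $h$ is analytic. Then $Dh$ is continuous, so its rank is at most $k$ everywhere. Near an interior point where the minor is nonzero, the implicit function theorem gives a curve $\gamma$, parametrized by $x_{k+1}$ and as smooth as $h$, on which $g$ is constant. By \eqref{ker}, $(h\circ\gamma)'=0$.

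Now let $h$ be only Lipschitz. By Fubini's theorem, we can fix $x_{k+2},\dots,x_m$ so that the restriction of $h$ has two properties. Its derivative has rank at most $k$ almost everywhere, and it is differentiable with nonzero minor at some interior point. We may thus assume that $m=k+1$. After affine changes of variables,
\[
g(z,s)=z+o(\|z\|+|s|),\qquad z\in\R^k,\ s\in\R.
\]
Choose $\delta>0$ such that $\|g(z,s)-z\|\le\delta/2$ on the cylinder $\mathcal Z=\{\|z\|\le\delta,\ |s|\le\delta\}$.

For $\|y\|<\delta/2$ and $|s|\le\delta$, the map $z\mapsto z-g(z,s)+y$ takes the ball $\|z\|\le\delta$ into itself. Browder's theorem \cite{Bro} states that the fixed points of a continuous family of self-maps of a closed ball, parametrized by a compact interval, contain a continuum that projects onto the interval. So $g^{-1}(y)\cap\mathcal Z$ contains a nondegenerate continuum $\Gamma_y$.

Let $X\subset\mathcal Z$ be the set where $h$ is not differentiable, or $\operatorname{rank}Dh>k$, or $\operatorname{rank}Dg<k$. The Jacobian $J_g=\sqrt{\det(Dg\,Dg^{T})}$ is bounded and vanishes almost everywhere on $X$. Apply the coarea formula \cite{EG},
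\[
\int_AJ_g=\int_{\R^k}\mathcal H^1\big(A\cap g^{-1}(y)\big)\,dy,
\]
to $A=\mathcal Z$ and $A=X$. It gives a point $y$ with $\|y\|<\delta/2$, $\mathcal H^1(\Gamma_y)<\infty$ and $\mathcal H^1(\Gamma_y\cap X)=0$.

A continuum of finite length is arcwise connected \cite[Section 3.2]{Fal}, so $\Gamma_y$ contains a simple rectifiable arc. Let $\gamma$ be its parametrization by arc length. For almost every $t$, the derivative $\gamma'(t)$ exists and $\gamma(t)\notin X$. At such $t$ we have $\gamma'(t)\in\ker Dg$, and \eqref{ker} gives $(h\circ\gamma)'(t)=0$. Since $h\circ\gamma$ is Lipschitz, it is constant. In both cases, an affine change of parameter makes the domain $[0,2]$. $\square$

\end{document}
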